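\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{problem}[lemma]{PROBLEM}
\numberwithin{equation}{section}

\title[Beyond the logarithmic case under group symmetry]
{Brunn-Minkowski Inequalities and Uniqueness Beyond the Logarithmic Case Under Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper concerns uniqueness in Minkowski problems for convex bodies in $\R^n$ that are invariant under a closed subgroup $G$ of $O(n)$. For origin-symmetric bodies, uniqueness stops at $p=0$ in the $L_p$ problem and at $q=n$ in the dual problem. Both barriers are shown to be passed exactly when $G$ acts irreducibly. We obtain:
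(i) the $L_p$ Brunn-Minkowski inequality, and uniqueness in the $L_p$ Minkowski problem, for negative $p\geq -c/\log^2n$ if $G$ is irreducible,
(ii) uniqueness in the weighted dual Minkowski problem on an interval of exponents $q$ reaching beyond $n$ if $G$ is irreducible,
(iii) counterexamples for reducible groups, and
(iv) a strengthening of the local logarithmic Brunn-Minkowski inequality for variations that preserve the centroid and the covariance matrix.
\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\R^n$ is determined up to translation by its surface area measure $S(K,\cdot)$. This uniqueness statement in the classical Minkowski problem follows from the Brunn-Minkowski inequality, and in later Minkowski problems, too, uniqueness is tied to an inequality of that type.

Let $\mathcal K^n_o$ be the family of convex bodies with the origin in their interior, and let $h_K$ be the support function of $K$. The Wulff shape of a positive continuous function $f$ on $S^{n-1}$ is
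$[f]=\{x:\langle x,u\rangle\leq f(u)\ \forall u\in S^{n-1}\}$.
For $K,L\in\mathcal K^n_o$, $\lambda\in[0,1]$ and $p\neq0$, set
$$
(1-\lambda)\cdot K+_p\lambda\cdot L=\big[((1-\lambda)h_K^p+\lambda h_L^p)^{1/p}\big],
$$
and use $[h_K^{1-\lambda}h_L^\lambda]$ if $p=0$. The related measures are Lutwak's $L_p$ surface area measure $dS_p(K,\cdot)=h_K^{1-p}dS(K,\cdot)$ from \cite{Lut93}, and the cone volume measure $V(K,\cdot)=\frac1nS_0(K,\cdot)$.

For $q>0$ and $Q\in\mathcal K^n_o$ with gauge $\|\cdot\|_Q$, the weighted dual intrinsic volume and the weighted dual curvature measure of Huang-Lutwak-Yang-Zhang \cite{HLYZ16} and Lutwak-Yang-Zhang \cite{LYZ18} are
\begin{align*}
\widetilde V_q(K,Q)&=\frac qn\int_K\|x\|_Q^{q-n}\,dx,\\
\widetilde C_q(K,Q;\eta)&=\frac1n\int_{\nu_K^{-1}(\eta)}\langle x,\nu_K(x)\rangle\|x\|_Q^{q-n}\,d\HH^{n-1}(x),
\end{align*}
where $\nu_K$ is the Gauss map. For $q=n$ they are the volume and the cone volume measure. B\"or\"oczky-Mui-Zhang \cite{BMZ26} study the existence of a body with prescribed $\widetilde C_q(K,Q;\cdot)$ when all the data are invariant under a group. We consider the companion question.

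\begin{problem}
Let $G\subset O(n)$ be a closed subgroup without a non-zero fixed point. For which $p$ is a $G$-invariant convex body determined, among such bodies, by $S_p(K,\cdot)$? For which $q$ is it determined by $\widetilde C_q(K,Q;\cdot)$?
\end{problem}

The following is known.
\begin{itemize}
\item The logarithmic Brunn-Minkowski inequality, which is the case $p=0$, was conjectured for origin-symmetric bodies by B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ12}. B\"or\"oczky-Kalantzopoulos \cite{BoK22} proved it for bodies with $n$ independent hyperplane symmetries. The conjecture was recently settled in \cite{OAI26}, and Liu-Sun-Xiong \cite{LSX26} extended the inequality to centered bodies.
\item If $p<0$, then the $L_p$ Brunn-Minkowski inequality fails for boxes, and even solutions of the $L_p$ Minkowski problem need not be unique; see Li-Liu-Lu \cite{LLL22} and Milman \cite{Mil24}. Kolesnikov-Milman \cite{KoM22} have local results for negative $p$ near special bodies, such as the ball. Existence for negative $p$ under group symmetry is studied by B\"or\"oczky-Kov\'acs-Mui-Zhang \cite{BKMZ26}.
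\item If $0<q<n$, then the existence problem is solved in the even case by B\"or\"oczky-Lutwak-Yang-Zhang-Zhao \cite{BLYZ19}, and under group symmetry by Shan \cite{Sha26} and in \cite{BMZ26}. Xiong-Yang \cite{XiY26} reduce the even uniqueness problem in this range to the logarithmic Brunn-Minkowski inequality and its equality cases.
\item If $q>n$, then even solutions of the dual Minkowski problem need not be unique, by Chen-Chen-Li \cite{CCL21} for $q>2n$ and by Xiong-Yang \cite{XiY26} for every $q>n$.
\end{itemize}

So for $G=\{\pm{\rm Id}\}$ the theory ends at $p=0$ and at $q=n$. We show that the only cause is the presence of invariant subspaces. Call $G$ \emph{irreducible} if it leaves no proper non-trivial linear subspace of $\R^n$ invariant. The symmetry groups of the regular simplex and of the cube are examples.

Let $\psi_n^2$ be the supremum of the Poincar\'e constants of isotropic log-concave probability measures on $\R^n$, so that $\psi_n\geq1$ is the Kannan-Lov\'asz-Simonovits constant \cite{KLS95}. Klartag \cite{Kla23} proved that $\psi_n\leq C\sqrt{\log n}$. Hence
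$$
\varepsilon_n:=\frac1{1600\,\psi_n^4}\geq\frac c{\log^2n},
$$
where $c$ and $C$ always stand for positive absolute constants. Our first result is a Brunn-Minkowski inequality with a negative exponent.

\begin{theo}\label{BM}
Let $n\geq2$, let $G\subset O(n)$ be an irreducible closed subgroup, and let $-\varepsilon_n\leq p<0$. For all $G$-invariant convex bodies $K,L$ and $\lambda\in[0,1]$,
\begin{gather}
V\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)\geq\big((1-\lambda)V(K)^{p/n}+\lambda V(L)^{p/n}\big)^{n/p},\label{LpBM}\\
\left(\frac1{V(K)}\int_{S^{n-1}}\Big(\frac{h_L}{h_K}\Big)^p\,dV(K,\cdot)\right)^{1/p}\geq\left(\frac{V(L)}{V(K)}\right)^{1/n}.\label{LpM}
\end{gather}
\end{theo}

\noindent{\bf Remark.} The range of $p$ is optimal up to a factor $C\psi_n^4$. Indeed, let $H_t$ be the hexagon with the normals of a regular hexagon and with support numbers alternately $1+t$ and $1-t$. Then $V(H_t)=(1-3t^2)V(H_0)$ for small $t$. The products $K=H_0^k$ and $L=H_t^k$ in $\R^{2k}$ have a common irreducible group, and they violate \eqref{LpM} for small $t\neq 0$ if $p<-2$.

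\begin{coro}\label{Lp}
Let $G$ be as in Theorem~\ref{BM}, and let $p>-\varepsilon_n$, $p\neq n$. Every non-trivial, $G$-invariant, finite Borel measure on $S^{n-1}$ equals $S_p(K,\cdot)$ for exactly one $G$-invariant convex body $K$.
\end{coro}

Our second result crosses the barrier $q=n$.

\begin{theo}\label{dual}
Let $G$ be as in Theorem~\ref{BM}, and let $Q$ be a $G$-invariant convex body. Suppose that
$$
0<q\leq n+\frac c{n\log^3n},\qquad\mbox{or that}\qquad Q=B^n\ \mbox{ and }\ 0<q\leq n+\frac c{\log^3n}.
$$
Then every non-trivial, $G$-invariant, finite Borel measure on $S^{n-1}$ equals $\widetilde C_q(K,Q;\cdot)$ for exactly one $G$-invariant convex body $K$.
\end{theo}

Existence in Theorem~\ref{dual} is already in \cite{BMZ26}. The point is uniqueness for $q>n$, where we do not expect our ranges to be optimal. Adapting the arguments of \cite{Mil24,XiY26}, we see that irreducibility cannot be weakened.

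\begin{theo}\label{reducible}
Let $G\subset O(n)$ be a closed subgroup without a non-zero fixed point that is not irreducible. For every $p\in(-1,0)$, two different $G$-invariant convex bodies have the same $S_p(K,\cdot)$. For every $q>n$, two different $G$-invariant convex bodies have the same $\widetilde C_q(K,B^n;\cdot)$.
\end{theo}

Theorems~\ref{BM} and \ref{dual} rest on the following statement, which involves no symmetry.

\begin{theo}\label{local}
Let $K\subset\R^n$ be a $C^\infty_+$ convex body with centroid at the origin. Let $g\in C^\infty(S^{n-1})$, and let $K_s$ have support function $h_K+sg$ for small $|s|$. If the centroid and the covariance matrix of the uniform probability measure on $K_s$ have zero derivative at $s=0$, then
$$
-\frac{d^2}{ds^2}\Big|_{s=0}\log V(K_s)\geq\frac{1+\varepsilon_n}{V(K)}\int_{S^{n-1}}\frac{g^2}{h_K}\,dS(K,\cdot).
$$
\end{theo}

With $\varepsilon_n$ replaced by $0$, this is the local logarithmic Brunn-Minkowski inequality, which we take from the preprint \cite{LSX26} (Theorem~\ref{centered} below). We show that it improves itself along Eldan's stochastic localization \cite{Eld13}. Its right-hand side grows at a definite rate along the process, whereas its left-hand side is initially stationary if the covariance matrix is preserved.

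\section{Preliminaries}

Our reference for convex bodies is Schneider \cite{Sch14}. We write $o$ for the origin, $B^n$ for the unit ball, and $|\cdot|$ for the Euclidean norm. For matrices and tensors, $\|\cdot\|$ is the Hilbert-Schmidt norm. A body is centered if its centroid is $o$.

\begin{theo}[Liu, Sun, Xiong \cite{LSX26}]\label{centered}
If $K_0$ and $K_1$ are centered convex bodies in a Euclidean space of any dimension, then
$V\big([\sqrt{h_{K_0}h_{K_1}}]\big)^2\geq V(K_0)V(K_1)$.
\end{theo}

If $G$ has no non-zero fixed point, then every $G$-invariant convex body is centered. It can be approximated by $G$-invariant $C^\infty_+$ bodies, because the standard regularization commutes with $O(n)$. If $G$ is irreducible, then every symmetric matrix commuting with $G$ is a multiple of the identity. In particular, the John ellipsoid of a $G$-invariant body $K$ is a centered ball, and so
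\begin{equation}\label{John}
rB^n\subset K\subset nrB^n\quad\mbox{for some }r>0.
\end{equation}

According to \cite{LYZ18}, $\widetilde C_q(K,Q;\cdot)$ is weakly continuous in $K\in\mathcal K_o^n$ and has total mass $\widetilde V_q(K,Q)$. Moreover, if $\log f_s=\log h_K+s\varphi+o(s)$ uniformly on $S^{n-1}$, then
\begin{equation}\label{var}
\frac d{ds}\Big|_{s=0}\widetilde V_q([f_s],Q)=q\int_{S^{n-1}}\varphi\,d\widetilde C_q(K,Q;\cdot).
\end{equation}

We also use Caffarelli's regularity theory \cite{Caf90a,Caf90b}, as applied in \cite{BoF19,CHLL20}. Suppose that $\|\cdot\|_Q$ is smooth away from $o$, that $K\in\mathcal K^n_o$, and that $h_K^{-p}\,d\widetilde C_q(K,Q;\cdot)=e^f\,d\HH^{n-1}$ with $f$ smooth. Then $K$ is of class $C^\infty_+$. If $f$ ranges over a compact subset of $C^\infty(S^{n-1})$ and $h_K$ stays between two positive constants, then $h_K$ is bounded in every $C^k$ norm, and the principal radii of curvature stay away from zero.

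\section{The second variation of weighted volume}\label{secvar}

In this section and the next, $K$ is a $C^\infty_+$ body, $g\in C^\infty(S^{n-1})$, and $h_{K_s}=h_K+sg$. We regard $g$ also as a function on $\partial K$ by means of $\nu=\nu_K$. For smooth $f$, consider the linear functionals
$$
\Lambda_1(f)=\frac d{ds}\Big|_{s=0}\int_{K_s}f=\int_{\partial K}fg\,d\HH^{n-1},\qquad
\Lambda_2(f)=\frac{d^2}{ds^2}\Big|_{s=0}\int_{K_s}f.
$$
They depend only on $f$ and its gradient on $\partial K$.

Let $w=e^{-U}$ be smooth, and let $\mathcal L=\Delta-\langle\nabla U,\nabla\rangle$. The formula for the second variation and the weighted Reilly formula (see Kolesnikov-Milman \cite{KoM18}) combine as follows. For every $v\in C^\infty(K)$ with $\partial_\nu v=g$,
\begin{equation}\label{Reilly}
-\Lambda_2(w)=\int_K\Big(\|\nabla^2v\|^2+\langle\nabla^2U\,\nabla v,\nabla v\rangle-(\mathcal Lv)^2\Big)w+\int_{\partial K}\beta\,w.
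\end{equation}
Here $\beta=|\mathrm{II}^{-1/2}\nabla_{\partial K}g-\mathrm{II}^{1/2}\nabla_{\partial K}v|^2\geq 0$ does not involve $w$, and $\mathrm{II}$ is the second fundamental form.

A \emph{weight} is a smooth positive function $w$, defined near $K$, with $\int_Kw=1$. We write $\E f=\int_Kfw$, and let $a$ and $\Sigma$ be the barycenter and the covariance matrix of this probability measure. Set $m=\Lambda_1(w)$ and $\dot a=\Lambda_1(w(x-a))$. Thus $\dot a$ is the velocity of the barycenter of $w$ restricted to $K_s$. Define
\begin{gather*}
\mathcal B=m^2-\Lambda_2(w)=-\frac{d^2}{ds^2}\Big|_{s=0}\log\int_{K_s}w,\qquad
\mathcal F=\mathcal B+|\Sigma^{-1/2}\dot a|^2,\\
\mathcal N=\int_{\partial K}\frac{g^2\,w}{\langle x-a,\nu\rangle}\,d\HH^{n-1}.
\end{gather*}
The function $\ell=m+\langle\Sigma^{-1}\dot a,x-a\rangle$ is the only affine function for which
$$
\Gamma(f)=\Lambda_1(wf)-\E(\ell f)
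$$
vanishes on all affine $f$. We note that $\mathcal F=\E\ell^2-\Lambda_2(w)$. Finally, let
$$
R=\Gamma(x\otimes x),\qquad\mathcal R=\tr\big((\Sigma^{-1}R)^2\big).
$$
The numbers $\mathcal B,\mathcal F,\mathcal N,\mathcal R$ do not change if an affine map is applied to all the bodies $K_s$ and to the measure $w\,dx$. Hence they may be computed in \emph{isotropic coordinates}, where $a=o$ and $\Sigma={\rm Id}$.

We first transfer Theorem~\ref{centered} to weights. Adding dimensions to produce a log-concave weight is a known device; compare Saroglou \cite{Sar16}.

\begin{lemma}\label{logBMw}
If the weight $w=e^{-U}$ is log-concave on $\R^n$, then $\mathcal F\geq\mathcal N$.
\end{lemma}

\begin{proof}
We may assume that $a=o$. For $M\in\mathcal K^n_o$, let
$$
\Psi(M)=\min_{\xi\in\R^n}\log\int_Me^{\langle\xi,x\rangle}w(x)\,dx.
$$
We claim that if $M,M_0,M_1\in\mathcal K_o^n$ and $h_M=\sqrt{h_{M_0}h_{M_1}}$, then
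\begin{equation}\label{Psi}
2\Psi(M)\geq\Psi(M_0)+\Psi(M_1).
\end{equation}
For $N\geq2$, let $H=\{(x_1,\ldots,x_N)\in(\R^n)^N:\sum x_j=o\}$. For large $k$, consider
$$
\widehat M=\Big\{(x,y)\in H\times\R^k:\ x_1,\ldots,x_N\in M,\ \ |y|\leq1-\frac1k\sum_jU(x_j)\Big\},
$$
and define $\widehat M_0,\widehat M_1$ in the same way. These convex bodies are invariant under permutations of the $x_j$ and under $y\mapsto-y$, so they are centered.

The Wulff shape of the geometric mean of their support functions $h_{\widehat M_0}$ and $h_{\widehat M_1}$ lies in $\widehat M$. Indeed, testing with the functional $\langle x_j,u\rangle$ gives $x_j\in M$. The condition on $y$ holds because it defines a convex set containing both $\widehat M_0$ and $\widehat M_1$. We apply Theorem~\ref{centered} and let $k\to\infty$ to get
$$
Z_N(M)^2\geq Z_N(M_0)Z_N(M_1),\qquad Z_N(M)=\int_{H\cap M^N}\prod_jw(x_j).
$$
If $\xi$ attains the minimum in $\Psi(M)$, then $f=e^{\langle\xi,x\rangle-\Psi(M)}w\mathbf 1_M$ is a bounded probability density with mean $o$. We have $Z_N(M)=e^{N\Psi(M)}N^{n/2}f^{*N}(o)$. The local central limit theorem shows that $\frac1N\log Z_N(M)\to\Psi(M)$, and \eqref{Psi} follows.

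For small $|s|$, the function $h_Ke^{sg/h_K}$ is the support function of a body $M_s$. By \eqref{Psi}, the second derivative of $\Psi(M_s)$ at $s=0$ is non-positive. At $(s,\xi)=(0,o)$, the function $F(s,\xi)=\log\int_{M_s}e^{\langle\xi,x\rangle}w$ satisfies
$$
F_\xi=o,\qquad F_{\xi\xi}=\Sigma,\qquad F_{s\xi}=\dot a,\qquad F_{ss}=\mathcal N-\mathcal B.
$$
Thus that second derivative equals $\mathcal N-\mathcal B-\langle\Sigma^{-1}\dot a,\dot a\rangle=\mathcal N-\mathcal F$.
\end{proof}

\begin{lemma}\label{moments}
Let $w$ be a log-concave weight. In isotropic coordinates, put $S=\Gamma(x\otimes x\otimes x)$ and $T(\xi)=\E(\langle\xi,x\rangle\,x\otimes x)$. Then
$$
\mathcal R=\|R\|^2\leq8\psi_n^2\mathcal F,\qquad\|S\|^2\leq72\psi_n^4\mathcal F,\qquad\|T(\xi)\|\leq2\psi_n|\xi|.
$$
\end{lemma}

\begin{proof}
Let $v$ solve the Neumann problem $\mathcal Lv=m$, $\partial_\nu v=g$. Then \eqref{Reilly} gives $\E\|\nabla^2v\|^2\leq\mathcal B$. Integration by parts yields
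$$
\Gamma(f)=\E\langle\nabla v,\nabla f\rangle-\E(\langle\dot a,x\rangle f).
$$
Suppose first that $\E\nabla f=o$. We apply the Poincar\'e inequality to the coordinates of $\nabla v$ in the first term, and to $f$ in the second, to obtain
$$
|\Gamma(f)|\leq\psi_n(\sqrt{\mathcal B}+|\dot a|)(\E|\nabla f|^2)^{1/2}.
$$
Since $\Gamma$ vanishes on linear functions, every smooth $f$ satisfies
$$
\Gamma(f)^2\leq2\psi_n^2\mathcal F\,\E|\nabla f-\E\nabla f|^2\leq2\psi_n^4\mathcal F\,\E\|\nabla^2f\|^2.
$$
For a symmetric matrix $A$ and $f=\langle Ax,x\rangle$, we have $\E|\nabla f|^2=4\|A\|^2$. For a symmetric $3$-tensor $A$ and $f=A(x,x,x)$, we have $\E\|\nabla^2f\|^2=36\|A\|^2$. The choices $A=R$ and $A=S$ give the first two estimates. Lastly, for a symmetric matrix $A$,
$$
\langle T(\xi),A\rangle=\E(\langle\xi,x\rangle\langle Ax,x\rangle)\leq|\xi|\,({\rm Var}\langle Ax,x\rangle)^{1/2}\leq2\psi_n|\xi|\,\|A\|.\qedhere
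$$
\end{proof}

\section{Proof of Theorem~\ref{local}}

Let $\Phi(w)$ be a smooth function of finitely many linear functionals of the weight. With $y=\Sigma^{-1/2}(x-a)$, define
$$
\mathcal A\Phi(w)=\frac12\sum_{j=1}^n\frac{d^2}{d\tau^2}\Big|_{\tau=0}\Phi\big((1+\tau y_j)w\big).
$$
The operator $\mathcal A$ will be the generator of the localization process.

\begin{lemma}\label{generator}
If $w$ is log-concave, then $\mathcal A\mathcal F=\mathcal R$ and $\mathcal A\mathcal R\leq800\,\psi_n^4\mathcal F$.
\end{lemma}

\begin{proof}
We use isotropic coordinates and fix $j$. A prime indicates a quantity belonging to the weight $w'=(1+\tau x_j)w$. With $T_j=T(e_j)$,
\begin{equation}\label{Sigma}
a'=\tau e_j,\qquad\Sigma'={\rm Id}+\tau T_j-\tau^2e_j\otimes e_j.
\end{equation}
Writing $\ell'=\ell+\delta$, we have
$$
\Gamma'(f)=\Gamma\big((1+\tau x_j)f\big)-\E\big((1+\tau x_j)\delta f\big).
$$
Let $\Pi$ be the orthogonal projection in $L^2(w\mathbf 1_K)$ onto the affine functions. As $\Gamma'$ vanishes on affine functions, comparing powers of $\tau$ gives
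\begin{equation}\label{delta}
\delta=\tau(Rx)_j-\tau^2\,\Pi\big(x_j(Rx)_j\big)+O(\tau^3).
\end{equation}
Next, $\Lambda_1(w'\ell)=\E'(\ell'\ell)$ implies that
$$
\E'\ell'^2=2\Lambda_1(w'\ell)-\E'\ell^2+\E'\delta^2.
$$
The first two terms on the right are affine in $\tau$, and so is $\Lambda_2(w')$. By \eqref{delta}, the last term is $\tau^2|Re_j|^2+O(\tau^3)$. Summing over $j$, we get $\mathcal A\mathcal F=\|R\|^2=\mathcal R$.

It also follows from \eqref{delta} that $R'=R+\tau H_j+\tau^2J_j+O(\tau^3)$, where
$$
H_j=S(e_j,\cdot,\cdot)-T(Re_j),\qquad J_j=-\E\Big(({\rm Id}-\Pi)\big(x_j(Rx)_j\big)\cdot x\otimes x\Big).
$$
Observe that
$$
\sum_j\langle R,J_j\rangle=-\E\big(({\rm Id}-\Pi)\langle Rx,x\rangle\big)^2\leq0.
$$
According to \eqref{Sigma},
$$
\Sigma'^{-1}R'=R+\tau(H_j-T_jR)+\tau^2\big(J_j-T_jH_j+T_j^2R+(e_j\otimes e_j)R\big)+O(\tau^3).
$$
Therefore the coefficient of $\tau^2$ in $\mathcal R'$ is at most
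$$
(\|H_j\|+\|T_jR\|)^2+2\langle R,J_j\rangle+2\|T_jR\|\,\|H_j\|+2\|T_jR\|^2+2|Re_j|^2.
$$
We sum over $j$ and obtain
$$
\mathcal A\mathcal R\leq3\sum_j\|H_j\|^2+5\sum_j\|T_jR\|^2+2\mathcal R.
$$
The symmetry of the third moment tensor and Lemma~\ref{moments} yield
$$
\sum_j\|T_jR\|^2=\sum_j\|T(Re_j)\|^2\leq4\psi_n^2\mathcal R,\qquad
\sum_j\|H_j\|^2\leq2\|S\|^2+8\psi_n^2\mathcal R.
$$
Hence $\mathcal A\mathcal R\leq6\|S\|^2+46\psi_n^2\mathcal R\leq(432+368)\psi_n^4\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We run the process of Eldan \cite{Eld13}. Let $W_t$ be a standard Brownian motion in $\R^n$, and let $\mathbb E$ be the expectation with respect to it. Let $w_t$ be the weight proportional to $\exp(\langle\theta_t,x\rangle-\frac12\langle A_tx,x\rangle)$, where $\theta_0=o$, $A_0=0$ and
$$
d\theta_t=\Sigma_t^{-1/2}dW_t+\Sigma_t^{-1}a_t\,dt,\qquad dA_t=\Sigma_t^{-1}dt.
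$$
The subscript $t$ marks quantities belonging to $w_t$. Each $w_t$ is log-concave, $w_0=1/V(K)$, and
$$
dw_t(x)=w_t(x)\,\langle\Sigma_t^{-1/2}(x-a_t),dW_t\rangle.
$$
By It\^o's formula, the drift of $\Phi(w_t)$ is $\mathcal A\Phi(w_t)$.

Let us check integrability. By \eqref{Sigma} and Lemma~\ref{moments}, the It\^o coefficients of $\log\det\Sigma_t$ are bounded in terms of $n$. Since $K$ is bounded, so is $\Sigma_t$. Thus $\sup_{t\leq1}\|\Sigma_t^{-1}\|$ has finite moments of all orders. The same then holds for $\theta_t$ and $A_t$; in particular, the process does not explode. By log-concavity, $\max_Kw_t\leq C_n(\det\Sigma_t)^{-1/2}$ for a constant $C_n$. The processes used below and their It\^o coefficients are therefore bounded by polynomials in $\|\Sigma_t^{-1}\|$, $|\theta_t|$ and $\|A_t\|$. So all local martingales that occur are martingales.

Fix $x\in\partial K$ with normal $\nu$, and let $d_t=\langle x-a_t,\nu\rangle>0$. The process $w_t(x)$ is a martingale. It follows from \eqref{Sigma} that the drift of $w_t(x)d_t$ is $-w_t(x)d_t$. Hence
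$$
\mathbb E\,w_t(x)=w_0,\qquad\mathbb E\big(w_t(x)d_t\big)=e^{-t}w_0d_0.
$$
The Cauchy-Schwarz inequality gives $\mathbb E(w_t(x)/d_t)\geq e^tw_0/d_0$. We multiply by $g^2$, integrate over $\partial K$, and use Lemma~\ref{logBMw}:
\begin{equation}\label{lower}
F(t):=\mathbb E\,\mathcal F_t\geq\mathbb E\,\mathcal N_t\geq e^t\mathcal N_0.
\end{equation}

By assumption, $\dot a_0=o$. Then $R_0$ is the derivative of the covariance matrix of $K_s$, which vanishes as well. So $F(0)=\mathcal B_0$ and $\mathcal R_0=0$. With $\gamma^2=800\psi_n^4$, Lemma~\ref{generator} gives
$$
F'(t)=\mathbb E\,\mathcal R_t\leq\gamma^2\int_0^tF.
$$
Iterating this inequality, we get $F(t)\leq\mathcal B_0\cosh(\gamma t)\leq\mathcal B_0e^{\gamma^2t^2/2}$. Comparison with \eqref{lower} at $t=\gamma^{-2}$ yields
$$
\mathcal B_0\geq e^{1/(2\gamma^2)}\mathcal N_0\geq(1+\varepsilon_n)\mathcal N_0,
$$
which is the assertion.
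\end{proof}

\section{Proofs of Theorem~\ref{BM} and Corollary~\ref{Lp}}\label{secglobal}

We work with a general $q>0$ and a $G$-invariant convex body $Q$, as this will be needed later. Let $M_p(K,L)$ be the $p$th mean of $h_L/h_K$ with respect to the probability measure $\widetilde C_q(K,Q;\cdot)/\widetilde V_q(K,Q)$; for $p=0$ it is the geometric mean. Our aim is the Minkowski inequality
\begin{equation}\label{Mink}
M_p(K,L)\geq\left(\frac{\widetilde V_q(L,Q)}{\widetilde V_q(K,Q)}\right)^{1/q}\quad\mbox{for all $G$-invariant convex bodies }K,L.
\end{equation}

Suppose for now that $w(x)=\|x\|_Q^{q-n}$ is smooth away from $o$ and that $K$ is a $C^\infty_+$ body. On $S^{n-1}$, put $h=h_K$, $b=\nabla^2h+h\,{\rm Id}$ and $X=\nabla h+hu$. Let
$$
d\sigma=h\,w(X)\det b\,d\HH^{n-1}=n\,d\widetilde C_q(K,Q;\cdot),\qquad
\mathcal E(z)=\int h\,\langle b^{-1}\nabla z,\nabla z\rangle\,d\sigma.
$$
The cofactor matrix of $b$ is divergence free. Hence $\mathcal E(z)=-\int z\,Dz\,d\sigma$ for the elliptic operator
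$$
Dz=h\tr(b^{-1}\nabla^2z)+2\langle b^{-1}\nabla h,\nabla z\rangle+h\langle(\nabla\log w)(X),\nabla z\rangle.
$$
If $h$ varies with velocity $g=hz$, then $X$ has velocity $zX+h\nabla z$, and
\begin{equation}\label{lin}
\frac d{ds}\Big|_{s=0}\log\big(w(X)\det b\big)=Dz+(q-1)z.
\end{equation}
In the notation of Section~\ref{secvar}, this gives
\begin{equation}\label{L2}
\Lambda_1(w)=\int z\,d\sigma,\qquad-\Lambda_2(w)=\mathcal E(z)-(q-1)\int z^2\,d\sigma.
\end{equation}
Let $\mathcal V(z)=\min_{t\in\R}\int(z-t)^2d\sigma$. For $G$-invariant $K$, let $\lambda_q(K,Q)$ be the supremum of all $\lambda$ such that $\mathcal E(z)\geq\lambda\mathcal V(z)$ for every smooth $G$-invariant $z$.

\begin{lemma}\label{gap}
If $G$ is irreducible and $K$ is a $G$-invariant $C^\infty_+$ body, then $\lambda_n(K,Q)\geq n+\varepsilon_n$.
\end{lemma}

\begin{proof}
Let $z$ be $G$-invariant and $g=hz$. The bodies $K_s$ are $G$-invariant, so they are centered and their covariance matrices are multiples of the identity. Adding a constant $t$ to $z$ adds $2t\Sigma$ to the derivative of the covariance matrix, and changes neither $\mathcal E(z)$ nor $\mathcal V(z)$. Thus we may assume that Theorem~\ref{local} applies.

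Here $\sigma(S^{n-1})=nV(K)$. By \eqref{L2}, the constant weight satisfies
\begin{equation}\label{deficit}
V(K)\,\mathcal N=\int z^2d\sigma,\qquad V(K)(\mathcal B-\mathcal N)=\mathcal E(z)-n\mathcal V(z).
\end{equation}
Hence $\mathcal E(z)-n\mathcal V(z)\geq\varepsilon_n\int z^2d\sigma\geq\varepsilon_n\mathcal V(z)$.
\end{proof}

Let $\mu$ be a non-trivial, $G$-invariant, finite Borel measure on $S^{n-1}$, and let $p\neq q$. We write $\|f\|_{p,\mu}$ for the $p$th mean of $f$ with respect to the normalized measure. The functional
$$
\Phi_\mu(L)=\log\|h_L\|_{p,\mu}-\frac1q\log\widetilde V_q(L,Q)
$$
is continuous on $\mathcal K^n_o$ and invariant under dilations. It is related to the equation
\begin{equation}\label{eq}
h_K^{-p}\,d\widetilde C_q(K,Q;\cdot)=d\mu.
\end{equation}
If $K$ solves \eqref{eq}, then
\begin{equation}\label{ratio}
M_p(K,L)=\|h_L\|_{p,\mu}/\|h_K\|_{p,\mu}.
\end{equation}

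\begin{lemma}\label{min}
Let $G$ have no non-zero fixed point. If $L$ minimizes $\Phi_\mu$ among $G$-invariant convex bodies, then a dilate of $L$ solves \eqref{eq}. If $G$ is irreducible, then a minimizer exists.
\end{lemma}

\begin{proof}
This is the standard variational argument; see \cite{BMZ26}. For a continuous $G$-invariant $\varphi$, let $f_s=h_Le^{s\varphi}$. Since $h_{[f_s]}\leq f_s$, the function
$$
\log\|f_s\|_{p,\mu}-\frac1q\log\widetilde V_q([f_s],Q)
$$
has a minimum at $s=0$. By \eqref{var}, the normalizations of $h_L^p\,d\mu$ and $d\widetilde C_q(L,Q;\cdot)$ have the same integral against $\varphi$. Both measures are $G$-invariant, so averaging over $G$ shows that their normalizations agree. As $p\neq q$, a dilation gives \eqref{eq}. The last assertion follows from \eqref{John} and the Blaschke selection theorem.
\end{proof}

We pass from the local to the global inequality by the continuity method, following Chen-Huang-Li-Liu \cite{CHLL20}.

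\begin{prop}\label{global}
Let $G$ be irreducible, let $\|\cdot\|_Q$ be smooth away from $o$, and let $p<0<q$. If $\lambda_q(K,Q)>q-p$ for every $G$-invariant $C^\infty_+$ body $K$, then \eqref{Mink} holds.
\end{prop}

\begin{proof}
Let $\mathcal M(h)=\log(h^{1-p}w(X)\det b)$. We first show that $\mathcal M$ is injective on the support functions of $G$-invariant $C^\infty_+$ bodies. Suppose that $\mathcal M(h_0)=\mathcal M(h_1)$. For $s,t\in[0,1]$, set
$$
h_s=(1-s)h_0+sh_1,\qquad f_{s,t}=(1-t)\mathcal M(h_s)+t\mathcal M(h_0).
$$
Let $\mathcal S$ be the set of triples $(s,t,h)$ such that $h$ is the support function of a $G$-invariant $C^\infty_+$ body and $\mathcal M(h)=f_{s,t}$.

By \eqref{John}, the integral of $e^{\mathcal M(h)}$ is comparable to $(\max h)^{q-p}$. So the functions $h$ occurring in $\mathcal S$ lie between two positive constants. By the regularity theory, $\mathcal S$ is compact in $[0,1]^2\times C^{2,1/2}(S^{n-1})$.

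By \eqref{lin}, the derivative of $\mathcal M$ maps $hz$ to $Dz+(q-p)z$. A $G$-invariant $z$ in its kernel has $\sigma$-mean zero and satisfies $\mathcal E(z)=(q-p)\mathcal V(z)$, so $z=0$. The operator is elliptic and self-adjoint, and it commutes with $G$. Hence it is an isomorphism between the spaces of $G$-invariant functions in $C^{2,1/2}$ and $C^{0,1/2}$.

The implicit function theorem now shows that $\mathcal S\to[0,1]^2$ is a finite covering, which must be trivial. The curve $(s,0,h_s)$ lies in a single sheet. On the other three sides of the square, $f_{s,t}=\mathcal M(h_0)$, so by local uniqueness $h$ is constant there on this sheet. We conclude that $h_0=h_1$.

Next, let $K$ be a $G$-invariant $C^\infty_+$ body, and define $\mu$ by \eqref{eq}. By Lemma~\ref{min}, some minimizer of $\Phi_\mu$ solves \eqref{eq}. It is of class $C^\infty_+$, and hence equals $K$. In view of \eqref{ratio}, the inequality $\Phi_\mu(L)\geq\Phi_\mu(K)$ is \eqref{Mink}. For general $K$, we use approximation.
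\end{proof}

\begin{lemma}\label{unique}
Let $G$ be irreducible, and suppose that \eqref{Mink} holds with exponent $p_0$. If $p>p_0$ and $p\neq q$, then \eqref{eq} has exactly one $G$-invariant solution.
\end{lemma}

\begin{proof}
A solution exists by Lemma~\ref{min}. If $K$ and $L$ are solutions, then \eqref{ratio}, Jensen's inequality and \eqref{Mink} give
$$
1=M_p(K,L)M_p(L,K)\geq M_{p_0}(K,L)M_{p_0}(L,K)\geq1.
$$
Equality in Jensen's inequality means that $h_L/h_K$ is constant on the support of $\mu$. This set is the support of both $S(K,\cdot)$ and $S(L,\cdot)$. A convex body is the intersection of its supporting halfspaces with normals in the support of its surface area measure. Thus $L$ is a dilate of $K$, and $L=K$ because $p\neq q$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{BM} and Corollary~\ref{Lp}]
Take $q=n$ and $Q=B^n$. Lemma~\ref{gap} and Proposition~\ref{global} give \eqref{LpM} for $-\varepsilon_n<p<0$, and the case $p=-\varepsilon_n$ follows by continuity. Lemma~\ref{unique} then yields Corollary~\ref{Lp}.

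For $M=(1-\lambda)\cdot K+_p\lambda\cdot L$, we have $h_M^p=(1-\lambda)h_K^p+\lambda h_L^p$ almost everywhere with respect to $S(M,\cdot)$. We apply \eqref{LpM} to the pairs $(M,K)$ and $(M,L)$. Since $p<0$, this gives
$$
1\leq(1-\lambda)\left(\frac{V(K)}{V(M)}\right)^{p/n}+\lambda\left(\frac{V(L)}{V(M)}\right)^{p/n},
$$
which is \eqref{LpBM}.
\end{proof}

\section{Proof of Theorem~\ref{dual}}

By Lemma~\ref{unique}, it is enough to prove \eqref{Mink} for some $p<0$. In the first two cases below, let $\alpha=q-n\geq0$, let $K$ be a $G$-invariant $C^\infty_+$ body, and let $z$ be smooth and $G$-invariant. We write $\sigma_0,\mathcal E_0,\mathcal V_0$ for the objects of Section~\ref{secglobal} in the case $q=n$. Thus $d\sigma=w(X)\,d\sigma_0$.

\medskip
\noindent{\bf Case 1:} $0\leq\alpha\leq\varepsilon_n/(8n\log n)$.

Assume first that $\|\cdot\|_Q$ is smooth away from $o$. We apply \eqref{John} to $K$ and $Q$, and see that $\max_{\partial K}w\leq n^{2\alpha}\min_{\partial K}w$. Comparing the integrands in $\mathcal E$ and $\mathcal V$ with those in $\mathcal E_0$ and $\mathcal V_0$, we deduce from Lemma~\ref{gap} that
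$$
\lambda_q(K,Q)\geq n^{-2\alpha}(n+\varepsilon_n)\geq n+\varepsilon_n-3\alpha n\log n\geq q+\frac{\varepsilon_n}2.
$$
Proposition~\ref{global} gives \eqref{Mink} with $p=-\varepsilon_n/4$. This inequality extends to every $G$-invariant convex body $Q$ by approximation.

\medskip
\noindent{\bf Case 2:} $Q=B^n$ and $0\leq\alpha\leq c/\log^3n$.

We scale $K$ so that its uniform probability measure is isotropic. Then $B^n\subset K\subset(n+1)B^n$ by \cite{KLS95}. Choose a smooth, radially non-decreasing, rotation invariant function $\chi\geq-1$ on $\R^n$ such that $\chi(x)=\log|x|$ for $|x|\geq\frac12$ and $\nabla^2\chi\leq C\,{\rm Id}$. We may replace $w=|x|^\alpha$ by $e^{\alpha\chi}$, since the two agree near $\partial K$. On $K$ we then have
$$
w_-:=e^{-\alpha}\leq w\leq w_+:=(n+1)^\alpha.
$$
Assume that $\int z\,d\sigma=0$, and let $g=hz$. The Neumann problem $\mathcal Lv=0$, $\partial_\nu v=g$ for this $w$ has a $G$-invariant solution $v$. Put
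$$
J=\int_K\|\nabla^2v\|^2+\int_{\partial K}\beta.
$$
The vector $\int_K\nabla v$ is fixed by $G$, so it is zero. Hence $\int_K|\nabla v|^2\leq\psi_n^2J$, and \eqref{Reilly} yields
\begin{equation}\label{J1}
-\Lambda_2(w)\geq(w_--C\alpha\psi_n^2w_+)J.
\end{equation}
Now we apply \eqref{Reilly} to the same $v$ and the constant weight. As $\Lambda_1(1)=\int_K\Delta v$, the Cauchy-Schwarz inequality gives
$$
J\geq-\Lambda_2(1)+\frac{\Lambda_1(1)^2}{V(K)}.
$$
The right-hand side is $V(K)\mathcal B$ for the constant weight. By \eqref{deficit} and Lemma~\ref{gap},
\begin{equation}\label{J2}
J\geq\int z^2d\sigma_0+\varepsilon_n\mathcal V_0(z)\geq\frac{1+\varepsilon_n}{w_+}\,\mathcal V(z).
\end{equation}
If $c$ is small enough, then
$$
\frac{w_-}{w_+}-C\alpha\psi_n^2\geq1-\alpha\big(1+\log(n+1)+C\psi_n^2\big)\geq1-\frac{\varepsilon_n}4.
$$
Combining \eqref{L2}, \eqref{J1} and \eqref{J2}, we find that $\mathcal E(z)\geq(q+\varepsilon_n/2)\mathcal V(z)$. Again, Proposition~\ref{global} gives \eqref{Mink} with $p=-\varepsilon_n/4$.

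\medskip
\noindent{\bf Case 3:} $0<q<n$.

We use the layer decomposition of \cite{XiY26} with a negative exponent. Let $p=-\min\{\varepsilon_n,n-q\}$ and $k=(q-n)/p\geq1$. For $r>0$, set
$$
f_K(r)=r^{k-1}V(K\cap r^{1/p}Q).
$$
By Fubini's theorem, $\int_0^\infty f_K$ is a positive multiple of $\widetilde V_q(K,Q)$, with a factor independent of $K$.

Let $M=(1-\lambda)\cdot K+_p\lambda\cdot L$ and $r=(1-\lambda)r_0+\lambda r_1$. Then
$$
(1-\lambda)\cdot(K\cap r_0^{1/p}Q)+_p\lambda\cdot(L\cap r_1^{1/p}Q)\subset M\cap r^{1/p}Q.
$$
It follows from \eqref{LpBM} and H\"older's inequality that $f_M(r)$ is at least the weighted $\gamma$th mean of $f_K(r_0)$ and $f_L(r_1)$, where
$$
\frac1\gamma=\frac np+k-1=\frac qp-1<-1.
$$
The Borell-Brascamp-Lieb inequality \cite{BrL76} on the line produces the exponent $\gamma/(1+\gamma)=p/q$, that is,
$$
\widetilde V_q(M,Q)\geq\big((1-\lambda)\widetilde V_q(K,Q)^{p/q}+\lambda\widetilde V_q(L,Q)^{p/q}\big)^{q/p}.
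$$
Equality holds at $\lambda=0$. Differentiating there by means of \eqref{var} gives \eqref{Mink}. \qed

\section{Proof of Theorem~\ref{reducible}}

Take $Q=B^n$, and let either $q=n$ and $-1<p<0$, or $q>n$ and $p=0$. Let $E$ be a $G$-invariant subspace of dimension $k\in\{1,\ldots,n-1\}$. Define the $G$-invariant bodies
$$
L_s=e^{(n-k)s}(B^n\cap E)+e^{-ks}(B^n\cap E^\perp),
$$
which all have the same volume. The measure $\widetilde C_q(L_0,B^n;\cdot)$ is concentrated on $E\cup E^\perp$. On this set, $\log(h_{L_s}/h_{L_0})$ equals $(n-k)s$ and $-ks$, respectively. With $\phi(s)=\frac1q\log\widetilde V_q(L_s,B^n)$, the first variation formula gives
$$
\log M_0(L_0,L_s)=s\phi'(0).
$$
If $q=n$, then $\phi$ is constant, and $M_p(L_0,L_s)<M_0(L_0,L_s)=1$ for $s\neq0$. If $q>n$, then
$$
\widetilde V_q(L_s,B^n)=\frac qn\int_{L_0}\big(e^{2(n-k)s}|x|^2+e^{-2ks}|y|^2\big)^{\frac{q-n}2}\,dx\,dy,\qquad x\in E,\ y\in E^\perp.
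$$
The integrand is strictly log-convex in $s$ almost everywhere, so $\phi(s)-\phi(0)>s\phi'(0)$ for $s\neq 0$. In both cases, the pair $(L_0,L_1)$ violates the inequality in \eqref{Mink}. So does $(K,L_1)$ for some $G$-invariant $C^\infty_+$ body $K$ close to $L_0$.

Define $\mu$ by \eqref{eq} for this $K$. Then $\mu$ has a bounded density, and $\Phi_\mu(L_1)<\Phi_\mu(K)$. We claim that $\Phi_\mu$ attains its minimum among $G$-invariant bodies.

Normalize such a body $L$ so that $\max_{x\in L}|x|=1$, the maximum being attained at $e$. Since $L$ is centered, $-L\subset nL$, and hence $h_L(u)\geq|\langle u,e\rangle|/n$. As $p>-1$, this bounds $\|h_L\|_{p,\mu}$ from below by a positive constant independent of $L$. Along a minimizing sequence, $\frac qnV(L)\geq\widetilde V_q(L,B^n)$ therefore stays away from zero. A subsequence converges to a $G$-invariant convex body, and the claim follows.

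By Lemma~\ref{min}, a dilate of the minimizer solves \eqref{eq}. It differs from $K$ because $\Phi_\mu$ is smaller there. \qed

\end{document}
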